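\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsgamma}{\boldsymbol{\gamma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gdisc}{D_{N,\bsgamma}^{\ast}}
\newcommand{\disc}{D_N^{\ast}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{A short proof of the weighted star discrepancy bounds for Korobov's $p$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
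\maketitle

\begin{abstract}
Dick and Pillichshammer bounded the weighted star discrepancy of the three $p$-sets of Korobov and of Hua and Wang, and deduced tractability for product weights. We derive all of these bounds from one elementary inequality, which we prove by writing the indicator function of a box as a positive combination of tent functions. No inequality of Erd\H{o}s--Tur\'an--Koksma type is quoted, and Weil's bound is needed for only one of the three sets.

The argument also closes a gap in the original proof of the polynomial tractability bound, and shows that this bound holds for all product weights tending to zero.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\cX=\{\bsx_0,\ldots,\bsx_{N-1}\}$ be a multiset in $[0,1)^s$. Its {\it star discrepancy} is
$$\disc(\cX)=\sup_{\bsz\in[0,1]^s}\left|\frac{\#\{n:\bsx_n\in[\bszero,\bsz)\}}{N}-z_1\cdots z_s\right|,$$
where $[\bszero,\bsz)=\prod_j[0,z_j)$. By the Koksma--Hlawka inequality, it controls the error of quasi-Monte Carlo integration with nodes $\cX$; see \cite{Nie}.

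Sloan and Wo\'zniakowski \cite{SW} attach a weight $\gamma_\uu\ge0$ to each nonempty set of coordinates $\uu\subseteq[s]=\{1,\ldots,s\}$. If $\cX_\uu=\{\bsx_{0,\uu},\ldots,\bsx_{N-1,\uu}\}$ is the projection of $\cX$ to these coordinates, then the {\it weighted star discrepancy} is
$$\gdisc(\cX)=\max_{\emptyset\ne\uu\subseteq[s]}\gamma_\uu\,\disc(\cX_\uu).$$
One speaks of {\it product weights} if $\gamma_\uu=\prod_{j\in\uu}\gamma_j$ for a sequence of positive numbers $\gamma_j$.

\subsection*{Tractability}

Let $N_{\min}(\varepsilon,s)$ be the least number of points in $[0,1)^s$ with which a weighted star discrepancy of at most $\varepsilon$ can be reached. {\it Polynomial tractability} means that $N_{\min}(\varepsilon,s)\le Cs^{\alpha}\varepsilon^{-\beta}$ for some constants $C,\alpha,\beta$ and all $s\in\NN$ and $\varepsilon\in(0,1)$. It is called {\it strong} if one can take $\alpha=0$.

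\subsection*{Results on the weighted star discrepancy}

Dick and Pillichshammer \cite{DP15} give two theorems on the $p$-sets. The first holds for arbitrary weights. The second concerns non-increasing product weights. It gives a bound of order $N^{-1/2+\delta}$, uniformly in $s$, if $\sum_j\gamma_j<\infty$, and a bound of order $sN^{-1/2+\delta}$ if $\sum_j\gamma_j^t<\infty$ for some $t>0$.

We obtain both from a single estimate. For every $p$-set $\cX$ with $N$ points, every $\emptyset\ne\uu\subseteq[s]$ and every $\theta\in(0,1]$,
\begin{equation}\label{key}
\disc(\cX_\uu)\le\frac1\ee\left(\frac{\max\uu}{\sqrt N}\right)^{1-\theta}\left(\frac4\theta\right)^{|\uu|}.
\end{equation}
The choice $\theta=1/\log p$ gives the first theorem. For the second we keep $\theta$ fixed. Then coordinate $j$ contributes a factor $4\gamma_j/\theta$, which is less than $1$ for all but finitely many $j$.

\subsection*{Literature review}

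The unweighted discrepancy of the $p$-sets is treated by Hua and Wang \cite[Section~4.3]{HW}. The proof in \cite{DP15} rests on Niederreiter's version of the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem~3.10]{Nie}. The resulting sum over frequencies is estimated for each of the three sets in turn, at a cost of order $\log p$ per coordinate. Two arguments with Stirling's formula then serve to absorb the logarithms into the weights. For summable weights this last step can be shortened with a lemma of Hickernell and Niederreiter \cite{HN}. Under the weaker condition $\sum_j\gamma_j^t<\infty$ the logarithms cannot in general be absorbed, as we explain in Section~\ref{sec3}.

Recently, Dick and Pillichshammer \cite{DP26} proved quasi-polynomial tractability of the unweighted star discrepancy of the $p$-sets. Their Proposition~8 bounds the projections by the same method as before, with a smaller constant in front of $\log p$ than the one in \cite{DP15} or here.

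Our ingredients are classical. The positivity of the Fourier coefficients of a tent is the fact behind Fej\'er's kernel. Identity \eqref{faber} below is an expansion in the Faber--Schauder system \cite{Fab}, and the summation over dyadic scales is familiar from hyperbolic cross approximation. Products of tents are the test functions in Temlyakov's smooth discrepancy \cite{Tem}. Passing to complements is a standard way of making a one-sided bound two-sided. We have not seen these ideas combined as in Lemma~\ref{le1}.

\section{Korobov's $p$-sets}\label{sec2}

For a prime $p$, the {\it $p$-sets} in dimension $s$ are the following multisets, with all coordinates reduced modulo $1$:
\begin{itemize}
\item $\cP_{p,s}$ consists of the $N=p$ points $(n,n^2,\ldots,n^s)/p$ with $0\le n<p$.
\item $\cQ_{p^2,s}$ consists of the $N=p^2$ points $(n,n^2,\ldots,n^s)/p^2$ with $0\le n<p^2$.
\item $\cR_{p^2,s}$ consists of the $N=p^2$ points $(k,ak,\ldots,a^{s-1}k)/p$ with $0\le a,k<p$.
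\end{itemize}
The first two are due to Korobov and the third to Hua and Wang; see \cite[Section~4.3]{HW}. In each case $\sqrt N\le p$.

\section{The weighted star discrepancy of the $p$-sets}\label{sec3}

In this section $\cX$ is any one of the three $p$-sets and $N$ is its number of points.

\begin{theorem}\label{thm1}
For every prime $p$, every $s\in\NN$ and arbitrary weights,
$$\gdisc(\cX)\le\frac1{\sqrt N}\max_{\emptyset\ne\uu\subseteq[s]}\gamma_\uu\,(\max\uu)\,(4\log p)^{|\uu|}.$$
\end{theorem}

This contains \cite[Theorem~4]{DP15}. There the bounds for $\cP_{p,s}$ and $\cR_{p^2,s}$ have an extra factor $2$, and the bound for $\cQ_{p^2,s}$ has an extra factor $3$ and $6\log p$ in place of $4\log p$.

\begin{theorem}\label{thm2}
For product weights with $\gamma_j\to0$ and for $\theta\in(0,1]$ we have
\begin{equation}\label{prod}
\gdisc(\cX)\le\frac{C_{\bsgamma,\theta}}{N^{(1-\theta)/2}}\,\max_{m\in[s]}\gamma_m m^{1-\theta}.
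\end{equation}
In particular, the following hold for non-increasing product weights and every $\delta>0$.
\begin{enumerate}
\item If $\sum_j\gamma_j<\infty$, then $\gdisc(\cX)\le c_{\bsgamma,\delta}\,p^{\delta}/\sqrt N$.
\item If $\sum_j\gamma_j^t<\infty$ for some $t>0$, or merely $\gamma_j\to0$, then $\gdisc(\cX)\le c_{\bsgamma,\delta}\,s\,p^{\delta}/\sqrt N$.
\end{enumerate}
The constants depend neither on $p$ nor on $s$.
\end{theorem}

Parts 1 and 2 contain the six bounds of \cite[Theorem~5]{DP15}. By Bertrand's postulate, Part~1 gives strong polynomial tractability and Part~2 gives polynomial tractability, with exponents arbitrarily close to $2$.

Moreover, if $\gamma_j=O(j^{-\alpha})$ for some $\alpha\in(0,1)$, then \eqref{prod} with $\theta=1-\alpha$ shows that a $p$-set with $O(\varepsilon^{-2/\alpha})$ points reaches accuracy $\varepsilon$ in every dimension. For such weights \cite[Corollary~5]{DP26} gives $\exp(O((1+\log\varepsilon^{-1})^2))$ points.

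\medskip

In the arXiv version of \cite{DP15}, Part~2 is deduced from the bound for arbitrary weights. This is not possible in general. Take $\gamma_j=j^{-1/2}$, $t=3$ and $s=\lfloor(\log p)^2\rfloor$. Then $4\gamma_j\log p\ge4$ for all $j\le s$, so the bound in Theorem~\ref{thm1} is at least $4^s/p$. This tends to infinity with $p$, whereas the bound in Part~2 tends to zero for $\delta<1/2$. The gap is in the final display of that proof, which bounds an expression $(1+x/n^{1/t})^{n/t}$ independently of $n$, although it is unbounded in $n$ for $t>1$. Theorem~\ref{thm2} shows that the statement itself is correct.

The table compares the two proofs.
\begin{center}
\begin{tabular}{l||c|c}
 & \cite{DP15} & Section~\ref{sec4}\\
\hline\hline
discrepancy inequality & quoted from \cite{Nie} & proved in Lemma~\ref{le1}\\
sums over frequencies & estimated for each set & one sum, at most $1$\\
Weil's bound used for & $\cP_{p,s}$ and $\cQ_{p^2,s}$ & $\cP_{p,s}$\\
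product weights & two Stirling arguments & one finite product\\
Part 2 for $t>1$ & gap & proved
\end{tabular}
\end{center}

\section{The proofs}\label{sec4}

We write $\chi(x)=\exp(2\pi\mathrm{i}x)$ and $\sinc x=(\sin x)/x$, with $\sinc0=1$.

\subsection{Auxiliary results}

\begin{lemma}\label{le1}
Let $p\ge2$ be an integer and let $\rho\ge1/p$. Suppose that $\cX=\{\bsx_0,\ldots,\bsx_{N-1}\}$ is a multiset in $[0,1)^d$ with
$$\left|\frac1N\sum_{n=0}^{N-1}\chi(\bsh\cdot\bsx_n)\right|\le\rho-\frac1p\qquad\text{for all }\bsh\in\ZZ^d\setminus p\ZZ^d.$$
Then $\disc(\cX)\le\ee^{-1}\rho^{1-\theta}(4/\theta)^d$ for every $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
Put $E(f)=\int f-\frac1N\sum_nf(\bsx_n)$, where integrals are over $[0,1]^d$. Clearly
\begin{equation}\label{pos}
E(f)\le\int f\qquad\text{if }f\ge0.
\end{equation}

{\it Tents.} Let $\Lambda_{c,w}(x)=\max(0,1-|x-c|/w)$ for $w>0$, and let $\Lambda_{c,0}=0$. A {\it tent} is a function $T(\bsx)=\prod_{j=1}^d\Lambda_{c_j,w_j}(x_j)$ with $[c_j-w_j,c_j+w_j]\subseteq[0,1]$ for all $j$. Thus $w_j\le1/2$ and $\int T=w_1\cdots w_d$. We claim that $E(T)\le\rho$.

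A tent is continuous and vanishes on the boundary of the cube. It therefore equals its absolutely convergent Fourier series
$$T(\bsx)=\sum_{\bsh\in\ZZ^d}a_{\bsh}\,\chi(\bsh\cdot(\bsx-\bsc)),\qquad a_{\bsh}=\prod_{j=1}^dw_j\sinc^2(\pi h_jw_j)\ge0.$$
Here $a_{\bszero}=\int T$ and $\sum_{\bsh}a_{\bsh}=T(\bsc)\le1$. If all $w_j$ are multiples of $1/p$, then $a_{\bsh}=0$ for $\bszero\ne\bsh\in p\ZZ^d$, and the hypothesis gives $E(T)\le\rho-1/p$. In general, round each $w_j$ down to a multiple of $1/p$ to get a tent $T'\le T$. Each of the $d$ roundings lowers the integral by at most $2^{1-d}/p$, so by \eqref{pos}
$$E(T)=E(T')+E(T-T')\le\rho-\frac1p+\frac{d\,2^{1-d}}p\le\rho.$$

{\it Boxes.} For $0\le a<b\le1$ and $v_k=(b-a)2^{-k}$ we have, pointwise,
\begin{equation}\label{faber}
\one_{(a,b)}=\sum_{k=1}^\infty\frac{\Lambda_{a+v_k,v_k}+\Lambda_{b-v_k,v_k}}2.
\end{equation}
Indeed, both sides vanish outside $(a,b)$. At a point of $(a,b)$ at distance $r$ from the nearer endpoint, the first term is $r/v_1\le1$, and for $k\ge2$ the $k$th term is $\min(1,r/v_k)-\min(1,r/v_{k-1})$. So the series telescopes to $1$.

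Let $B\subseteq[0,1]^d$ be an open axis-parallel box. Multiplying the identities \eqref{faber} for its sides gives $\one_B=\sum_{\bsk\in\NN^d}g_{\bsk}$, where $g_{\bsk}$ is an average of $2^d$ tents and $\int g_{\bsk}\le2^{-|\bsk|}$, with $|\bsk|=k_1+\cdots+k_d$. By monotone convergence, the claim and \eqref{pos},
\begin{equation}\label{box}
E(\one_B)\le\sum_{\bsk\in\NN^d}\min\bigl(\rho,2^{-|\bsk|}\bigr)\le\sum_{\bsk\in\NN^d}\rho^{1-\theta}2^{-\theta|\bsk|}=\frac{\rho^{1-\theta}}{(2^\theta-1)^d}.
\end{equation}
Adding boundary points to $B$ cannot increase $E(\one_B)$, so \eqref{box} also holds for half-open boxes.

{\it Complements.} Let $B=[\bszero,\bsz)$. Sorting the points of $[0,1)^d\setminus B$ by the first $j$ with $x_j\ge z_j$ splits this set into $d$ half-open boxes $B_1,\ldots,B_d$, possibly empty. Since $E(1)=0$, we have $-E(\one_B)=\sum_jE(\one_{B_j})$. Hence \eqref{box} gives
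$$|E(\one_B)|\le d\,\rho^{1-\theta}(2^\theta-1)^{-d}.$$
The lemma follows from $d\le\ee^{d-1}$ and $2^\theta-1\ge\theta\log2\ge\ee\,\theta/4$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm1}}

For the set $\cP_{p,s}$ we use Weil's bound (\cite{Weil}; see \cite[Theorem~5.38]{LN}): if the reduction of $f\in\ZZ[X]$ modulo the prime $p$ has degree $r$ with $1\le r<p$, then
\begin{equation}\label{weil}
\left|\sum_{n=0}^{p-1}\chi(f(n)/p)\right|\le(r-1)\sqrt p.
\end{equation}
The proofs in \cite{DP15,DP26} quote it as well. No proof can bypass square-root cancellation, since Theorem~\ref{thm1} and the Koksma--Hlawka inequality bound this sum by $O_f(\sqrt p\,(\log p)^{\deg f})$ for each fixed nonconstant $f$.

The next lemma is classical \cite[Section~4.3]{HW}, and we include its usual proof.

\begin{lemma}\label{le2}
Let $\cX$ be a $p$-set with $N$ points, let $\emptyset\ne\uu\subseteq[s]$, and assume $m=\max\uu<p$. If the integers $h_j$, $j\in\uu$, are not all divisible by $p$, then $S=\sum_{n=0}^{N-1}\chi(\bsh\cdot\bsx_{n,\uu})$ satisfies $|S|\le(m-1)\sqrt N$.
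\end{lemma}

\begin{proof}
Put $f(X)=\sum_{j\in\uu}h_jX^j$. For $\cP_{p,s}$ apply \eqref{weil}. For the other two sets,
$$S=\sum_{a=0}^{p-1}\omega_a\sum_{k=0}^{p-1}\chi(k\,g(a)/p)\qquad\text{with }|\omega_a|=1.$$
For $\cR_{p^2,s}$ this holds with $g(X)=f(X)/X$ and $\omega_a=1$. For $\cQ_{p^2,s}$ it holds with $g=f'$ and $\omega_a=\chi(f(a)/p^2)$, because $f(a+kp)\equiv f(a)+kpf'(a)\pmod{p^2}$. In both cases $g$ has degree at most $m-1$, and it is nonzero modulo $p$ since $m<p$. The inner sum equals $p$ at the at most $m-1$ roots of $g$ modulo $p$, and it vanishes otherwise.
\end{proof}

\begin{proof}[Proof of \eqref{key} and of Theorem~\ref{thm1}]
Put $m=\max\uu$ and $\rho=m/\sqrt N\ge1/p$. If $m\ge p$, then $\rho\ge1$, and \eqref{key} holds because its right-hand side exceeds $1$. If $m<p$, then Lemma~\ref{le2} gives $|S|/N\le\rho-1/\sqrt N\le\rho-1/p$, and \eqref{key} is Lemma~\ref{le1} applied to $\cX_\uu$.

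For $p\ge3$ take $\theta=1/\log p$ in \eqref{key}. Since $\rho^{-\theta}\le p^\theta=\ee$, we get
$$\disc(\cX_\uu)\le\rho\,(4\log p)^{|\uu|}.$$
This is also true for $p=2$, where the right-hand side is at least $2\log2>1$. Multiply by $\gamma_\uu$ and take the maximum over $\uu$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm2}}

\begin{proof}
As $\gamma_j\to0$, only finitely many factors of $K=\prod_{j\ge1}\max(1,4\gamma_j/\theta)$ differ from $1$. With $m=\max\uu$ we have
$$\gamma_\uu\left(\frac4\theta\right)^{|\uu|}=\prod_{j\in\uu}\frac{4\gamma_j}\theta\le K\,\frac{4\gamma_m}\theta.$$
So \eqref{key} gives \eqref{prod} with $C_{\bsgamma,\theta}=4K/\theta$. For $\theta=\min(\delta,1)$ we have $N^{\theta/2}\le p^\delta$, and hence
$$\gdisc(\cX)\le C_{\bsgamma,\theta}\,\frac{p^\delta}{\sqrt N}\,\max_{m\in[s]}m\gamma_m.$$
For non-increasing weights, $m\gamma_m\le\sum_j\gamma_j$ gives Part~1, and $m\gamma_m\le s\gamma_1$ gives Part~2.
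\end{proof}

\end{document}
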